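\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mC}{\boldsymbol{C}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mJ}{\boldsymbol{J}}
\newcommand{\mS}{\boldsymbol{S}}

\begin{document}
\title{A spectral improvement of the Moore bound for\\ vertex-transitive graphs of diameter two or girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that only finitely many vertex-transitive graphs of diameter two or girth five come within a given constant of the Moore bound $k^2+1$. For every valency $k>57$, such a graph has fewer than $k^2+1-\frac19k^{1/5}$ vertices in the first case, and more than $k^2+1+\frac1{17}k^{2/9}$ in the second. The proof needs only a divisibility condition on the first nine spectral moments, so the bounds hold for all walk-regular graphs. We also obtain bounds for graphs with a semiregular group having few orbits, and for graphs that are close to being strongly regular.
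\end{abstract}

{\small\noindent{\em Mathematics Subject Classifications:} 05C50, 05C35, 05E30.}

\section{Introduction}
One of the oldest uses of eigenvalues in graph theory is to decide how close a graph can come to the Moore bound; see the surveys of Miller and \v{S}ir\'a\v{n} \cite{ms} and Exoo and Jajcay \cite{ej}. A $k$-regular graph of diameter two has $k^2+1-\delta$ vertices, where $\delta\ge0$ is its {\em defect}. A $k$-regular graph of girth five has $k^2+1+\delta$ vertices, where $\delta\ge0$ is its {\em excess}. The problem of which defects occur in diameter two goes back to Erd\H{o}s, Fajtlowicz, and Hoffman \cite{efh}. For general girth and diameter, Bollob\'as \cite[p.~163]{bo} and Bermond and Bollob\'as \cite{bb} asked whether the distance to the Moore bound can stay bounded. Garbe \cite{ga} recently answered the question of Bollob\'as by improving the bound for girths seven and eleven.

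For diameter two and girth five, where the nontrivial Moore graphs occur, the known nonexistence results concern very small values of $\delta$. The following theorem collects the main ones.

\begin{theorem}\label{known}
Let $G$ be a $k$-regular graph, $k\ge3$, with diameter two and defect $\delta$, or with girth five and excess $\delta$.
\begin{itemize}
\item[$(i)$] If $\delta=0$, then $k\in\{3,7,57\}$ {\rm(Hoffman and Singleton \cite{hs})}, and for $k=57$ the graph is not vertex-transitive {\rm(Higman, see \cite{ca})}.
\item[$(ii)$] The case $\delta=1$ does not occur {\rm(\cite{efh} for the defect, and Brown \cite{br} for the excess)}.
\item[$(iii)$] The defect is not $2$ if $5<k\le50$ {\rm(Conde and Gimbert \cite{cg})}, nor for infinitely many other $k$ {\rm(Miller, Nguyen, and Pineda-Villavicencio \cite{mnp})}.
\item[$(iv)$] The excess is not $2$ if $k$ is odd and not of the form $l^2+l+3$ or $l^2+l-1$ {\rm(Kov\'acs \cite{ko})}.
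\end{itemize}
\end{theorem}

The same questions have been studied for vertex-transitive graphs. Biggs \cite{bi} and Filipovski and Jajcay \cite{fj} showed that their excess is unbounded, and Exoo, Jajcay, Ma\v{c}aj, and \v{S}ir\'a\v{n} \cite{ejms} did so for the defect. These results fix the valency and let the girth or diameter grow. To our knowledge, no lower bound on $\delta$ that tends to infinity with $k$ was known for diameter two or girth five, even for the class of Cayley graphs. In the other direction, \v{S}iagiov\'a and \v{S}ir\'a\v{n} \cite{ss} constructed Cayley graphs of diameter two with defect $O(k^{3/2})$ for infinitely many $k$.

Here we settle the vertex-transitive problem for diameter two and for girth five. We prove that, for {\em every} $k>57$, a vertex-transitive graph of valency $k$ has
\begin{itemize}
\item defect $\delta>\frac19k^{1/5}$ if its diameter is two (Theorem \ref{diam}),
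\item excess $\delta>\frac1{17}k^{2/9}$ if its girth is five (Theorem \ref{girth}).
\end{itemize}
In fact, it suffices that the order of the graph divides its number of closed walks of length $\ell$ for each $\ell\le9$. Theorem \ref{main} gives a version for graphs that are close to being strongly regular with parameters $\lambda,\mu$ of opposite parity, and Corollary \ref{lifts} covers graphs with a semiregular group having a fixed number of orbits. We do not settle the problem for arbitrary graphs.

Our starting point is the integrality condition of Hoffman and Singleton \cite{hs}, in the form that the signature of $2\mA+\mI$ is an integer, where $\mA$ is the adjacency matrix. Near the Moore bound, the square of this signature has an expansion in decreasing powers of $4k-3$, with coefficients given by numbers of closed walks. As in \cite{bi,ejms,fj}, symmetry is used only to obtain divisibility properties of such numbers. We then apply the idea of Runge's method for Diophantine equations \cite{ru}: the part with negative exponents is a small integer, so it is zero. For large $k$ this is impossible, because its leading coefficient turns out to be odd.

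Section \ref{prelim} fixes the notation. In Section \ref{series} we derive the expansion and study its coefficients. The new bounds are proved in Section \ref{new}.

\section{Preliminaries}\label{prelim}
In what follows, $G$ is a finite simple $k$-regular graph on $n$ vertices with adjacency matrix $\mA$. The identity and all-ones matrices are $\mI$ and $\mJ$. Following Godsil and McKay \cite{gm}, $G$ is {\em walk-regular} if every power of $\mA$ has constant diagonal. Vertex-transitive graphs and graphs in association schemes are examples.

We work with a weaker property, which depends only on the spectrum. For positive integers $q$ and $t$, we call $G$ {\em $(q,t)$-divisible} if
\[
n \ \text{ divides } \ q\tr\mA^{\ell}\qquad\text{for }\ell=0,\ldots,t.
\]
A walk-regular graph is $(1,t)$-divisible for all $t$. If $G$ has a semiregular group of automorphisms with $q$ orbits, then it is $(q,t)$-divisible for all $t$, since each orbit has size $n/q$ and the diagonal of $\mA^\ell$ is constant on it.

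Fix integers $\lambda\ge0$ and $\mu\ge1$, put $s=\mu-\lambda$, and let
\begin{equation}\label{defC}
\mC=\mA^2+s\mA-(k-\mu)\mI-\mu\mJ.
\end{equation}
This matrix has zero diagonal. For $u\ne v$, the entry $\mC_{uv}$ is the number of common neighbors of $u$ and $v$, minus $\lambda$ if they are adjacent and minus $\mu$ if they are not. We call $\max_u\sum_v|\mC_{uv}|$ the {\em $(\lambda,\mu)$-deviation} of $G$. It bounds the eigenvalues of $\mC$ in absolute value, and it is zero for a strongly regular graph with parameters $(n,k,\lambda,\mu)$. Each row of $\mC$ has sum
\begin{equation}\label{defe}
e=k(k-\lambda-1)-\mu(n-k-1).
\end{equation}
For $(\lambda,\mu)=(0,1)$, the matrix $\mC$ is, up to sign, the usual defect or excess matrix.

\begin{lemma}\label{moore}
If $G$ has diameter two, then its $(0,1)$-deviation is its defect. If $G$ has girth five, then its $(0,1)$-deviation is its excess, and $-\mC$ is the $(0,1)$-matrix of the pairs of vertices at distance more than two.
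\end{lemma}

\begin{proof}
Here $e=k^2+1-n$. In the first case all entries of $\mC$ are nonnegative. In the second case, adjacent vertices have no common neighbor, and distinct nonadjacent vertices have at most one.
\end{proof}

For power series $f=\sum f_jx^j$ and $g=\sum g_jx^j$, we write $f\ll g$ if $|f_j|\le g_j$ for all $j$. This relation is preserved by sums and products. If $P$ is a polynomial with nonnegative coefficients, then
\begin{equation}\label{majorant}
\frac{P(y)}{1-4y}\ll\frac{P(1/4)}{1-4y}.
\end{equation}
Finally, $\nu(z)$ denotes the exponent of $2$ in an integer $z$, with $\nu(0)=\infty$. By Legendre's formula for $\nu(j!)$, the number $\nu\bigl(\binom{2j}{j}\bigr)$ equals the number of ones in the binary expansion of $j$. In particular, $\binom{2j}{j}$ is even for $j\ge1$.

\section{The signature and its power series}\label{series}
In this section, $G$ has $(\lambda,\mu)$-deviation at most $\delta$, where $\delta\ge1$. Put
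\[
\mS=2\mA+s\mI,\qquad N=4(k-\mu)+s^2,\qquad r=4\mu+2s-s^2.
\]
For $(\lambda,\mu)=(0,1)$ we have $s=1$, $N=4k-3$, and $r=5$. Equation \eqref{defC} becomes
\begin{equation}\label{square}
\mS^2=N\mI+4\mC+4\mu\mJ.
\end{equation}
The definitions give the first of the following identities, and applying \eqref{square} to the all-ones vector then gives the second:
\begin{equation}\label{order}
2(2k+s)=N+r,\qquad 16\mu n=N^2+(2r-4)N+r^2-16e.
\end{equation}
We will use the normalized traces
\[
\tau_j=\frac1n\tr(\mS\mC^j),\qquad j\ge0.
\]

\begin{lemma}\label{tau}
The numbers $\tau_j$ satisfy:
\begin{itemize}
\item[$(i)$] $\tau_0=s$, and $|\tau_j|\le m\delta^j$ for all $j$, where $m=\max\{2,|s|\}$,
\item[$(ii)$] if $G$ is $(q,2L+1)$-divisible, then $q\tau_j$ is an integer for $j\le L$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The diagonal entries of $\mS$ equal $s$, and all its entries have absolute value at most $m$. The absolute row sums of $\mC^j$ are at most $\delta^j$.

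$(ii)$ Since $\mA\mJ=\mJ\mA=k\mJ$ and $\mJ^2=n\mJ$, the matrix $\mS\mC^j$ is an integer combination of $\mI,\mA,\ldots,\mA^{2j+1}$, and $\mJ$. Moreover, $\tr\mJ=n$.
\end{proof}

Now consider
\begin{gather*}
F(x)=\sum_{j\ge0}(-1)^j\binom{2j}{j}\tau_jx^j,\qquad
E(x)=\sum_{j\ge0}(-1)^j\binom{2j}{j}e^jx^j,\\
Q(x)=1+(2r-4)x+(r^2-16e)x^2,
\end{gather*}
and define the series $\Phi$ and the numbers $h_j$ by
\begin{equation}\label{defPhi}
\Phi(x)=Q(x)F(x)-8\mu x(1+rx)E(x),\qquad \Phi(x)^2=\sum_{j\ge0}h_jx^j.
\end{equation}
By Lemma \ref{tau}$(i)$ and $|e|\le\delta$, all these series converge absolutely for $|x|<1/(4\delta)$.

\begin{proposition}\label{signature}
If $N>4\delta$, then there is an integer $\sigma$ such that
\begin{equation}\label{key}
(16\mu\sigma)^2=\sum_{j\ge0}h_jN^{3-j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_1,\ldots,\theta_{n-1}$ be the eigenvalues of $\mS$, with multiplicity, on the orthogonal complement of the all-ones vector. By \eqref{square}, the corresponding eigenvalues $\beta_i$ of $\mC$ satisfy $\theta_i^2=N+4\beta_i$. This is positive, because $|\beta_i|\le\delta$. Let
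\[
\sigma=\sum_{i=1}^{n-1}\sgn\theta_i=\frac1{\sqrt N}\sum_{i=1}^{n-1}\theta_i\Bigl(1+\frac{4\beta_i}{N}\Bigr)^{-1/2}.
\]
We have $(1+4z)^{-1/2}=\sum_j(-1)^j\binom{2j}{j}z^j$ for $|z|<1/4$, and
\[
\sum_{i=1}^{n-1}\theta_i\beta_i^j=n\tau_j-(2k+s)e^j.
\]
Hence $\sigma\sqrt N=nF(1/N)-(2k+s)E(1/N)$. Multiplying by $16\mu$ and using \eqref{order}, we get $16\mu\sigma\sqrt N=N^2\Phi(1/N)$. Squaring gives \eqref{key}.
\end{proof}

For a Moore graph we have $\mC=0$, so that $F=E=1$ and $\Phi(x)=1-2x-15x^2$. The identity then says that $256\sigma^2N=(N^2-2N-15)^2$. Thus $4k-3$ divides $h_4=225$, which is the condition behind the theorem of Hoffman and Singleton. To use \eqref{key} when $\mC\ne0$, we need to know that the coefficients $h_j$ are not too large, and that those with $j\ge4$ do not all vanish.

\begin{lemma}\label{size}
There is a constant $K=K(\lambda,\mu)$ such that $|h_j|\le K(4\delta)^j$ for all $j$. One can take $K(0,1)=214$.
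\end{lemma}

\begin{proof}
Put $y=\delta x$. Then $F\ll m(1-4y)^{-1/2}$ and $E\ll(1-4y)^{-1/2}$. Since $\delta\ge1$ and $|e|\le\delta$, it follows that $\Phi\ll P(y)(1-4y)^{-1/2}$, where
\[
P(y)=m\bigl(1+|2r-4|y+(r^2+16)y^2\bigr)+8\mu y(1+|r|y).
\]
By \eqref{majorant}, we may take $K=P(1/4)^2$. For $(\lambda,\mu)=(0,1)$ we have $P(y)=2+20y+122y^2$ and $P(1/4)^2=14.625^2<214$.
\end{proof}

For a positive integer $q$, let $w$ be the largest power of $2$ dividing $q$, and put
\[
L(q)=4w(2w-1).
\]
Thus $L(q)=4$ for odd $q$, and $L(q)+1\le8q^2$ for all $q$. Only part $(i)$ of the next lemma is needed for walk-regular graphs.

\begin{lemma}\label{parity}
Suppose that $\mu-\lambda$ is odd and that $G$ is $(q,2L+1)$-divisible, where $L=L(q)$. Then $q^2h_j$ is an integer for $j\le L$. Moreover:
\begin{itemize}
\item[$(i)$] if $q$ is odd, then $q^2h_4$ is odd,
\item[$(ii)$] for any $q$, there is an index $j$ with $4\le j\le L$ and $h_j\ne0$.
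\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{tau}$(ii)$, the coefficients $f_j=(-1)^j\binom{2j}{j}q\tau_j$ of $qF$ are integers for $j\le L$. Since $Q$ and $E$ have integer coefficients, the first claim follows. As $s$ is odd, so is $r$, and therefore
\[
Q(x)\equiv1+x^2\pmod2.
\]

$(i)$ The integer $f_0=qs$ is odd, whereas $f_1,\ldots,f_4$ are even. So, up to degree four, $q\Phi\equiv1+x^2$ and $q^2\Phi^2\equiv1+x^4\pmod2$.

$(ii)$ Write $w=2^a$. For $t=0,\ldots,a+1$, let
\[
\ell_t=2^t(4w-2),\qquad b_t=\min\{\nu(f_j):0\le j\le\ell_t\}.
\]
Note that $\ell_{a+1}=L$. Since $\nu(f_0)=a$, we have $a\ge b_0\ge\cdots\ge b_{a+1}\ge0$. Hence $b_t=b_{t+1}$ for some $t\le a$. Put $b=b_t$ and $\ell=\ell_t$. Then $g_j=2^{-b}f_j$ is an integer for $j\le2\ell$, and it is odd for some $j\le\ell$. Also $q'=2^{-b}q$ is an integer.

Up to degree $2\ell$, the series $q'\Phi$ has integer coefficients and is congruent to $(1+x^2)\sum_jg_jx^j$ modulo $2$. By squaring, we obtain
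\[
(q')^2h_{2i}\equiv g_i+g_{i-2}\pmod2,\qquad i=2,\ldots,\ell.
\]
Suppose that all these $h_{2i}$ are zero. Then, for $i\le\ell$, the parity of $g_i$ depends only on the parity of $i$. So at least one of $g_{2w-1}$ and $g_{4w-2}$ is odd. But both $2w-1$ and $4w-2$ have $a+1$ ones in their binary expansions. Thus $f_{2w-1}$ and $f_{4w-2}$ are divisible by $2^{a+1}$, which contradicts $b\le a$.
\end{proof}

\section{New bounds on the defect and the excess}\label{new}
We first treat arbitrary $\lambda$ and $\mu$ of opposite parity, and then work out the constants for the Moore bound.

\subsection{Graphs that are close to being strongly regular}
The following Runge-type argument turns any estimate of the coefficients $h_j$ into a bound on the valency.

\begin{proposition}\label{runge}
Let $\mu-\lambda$ be odd, let $L=L(q)$, and let $G$ be a $(q,2L+1)$-divisible graph with $(\lambda,\mu)$-deviation at most $\delta$, where $\delta\ge1$. If $K>0$ satisfies $|h_j|\le K(4\delta)^j$ for all $j\ge4$, then
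\[
N\le4\delta+Kq^2(4\delta)^{L+1}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then $N>4\delta$, and for $t=4,\ldots,L+1$ we have
\begin{equation}\label{tail}
\sum_{j\ge t}q^2|h_j|N^{t-1-j}\le\frac{Kq^2(4\delta)^t}{N-4\delta}<1.
\end{equation}
By Proposition \ref{signature} and Lemma \ref{parity}, the number
\[
R=\sum_{j\ge4}q^2h_jN^{3-j}=(16\mu q\sigma)^2-\sum_{j=0}^3q^2h_jN^{3-j}
\]
is an integer. So $R=0$, by \eqref{tail} with $t=4$.

Let $i\ge4$ be the least index with $h_i\ne0$. By Lemma \ref{parity}, it exists and $i\le L$, so $q^2h_i$ is a nonzero integer. On the other hand, $N^{i-3}R=0$ gives
\[
q^2h_i=-\sum_{j\ge i+1}q^2h_jN^{i-j}.
\]
By \eqref{tail} with $t=i+1$, the right-hand side has absolute value less than $1$, a contradiction.
\end{proof}

Combining this with Lemma \ref{size} gives our general result.

\begin{theorem}\label{main}
Let $\lambda\ge0$ and $\mu\ge1$ be integers of opposite parity. Let $G$ be a $k$-regular graph with $(\lambda,\mu)$-deviation at most $\delta$, where $\delta\ge1$. If $G$ is $(q,2L(q)+1)$-divisible, then
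\[
4(k-\mu)+(\mu-\lambda)^2\le4\delta+K(\lambda,\mu)\,q^2(4\delta)^{L(q)+1}.
\]
In particular, if $G$ is walk-regular, then $k\le c\,\delta^5$ for a constant $c$ that depends only on $\lambda$ and $\mu$. \qed
\end{theorem}

When the entries of $\mC$ all have the same sign, this improves the standard counting bound on the order.

\begin{corollary}\label{onesided}
Let $\lambda\ge0$ and $\mu\ge1$ be integers of opposite parity. There are positive constants $c'$ and $k_0$ such that the following holds for every walk-regular graph of valency $k\ge k_0$, where $n_0=1+k+k(k-\lambda-1)/\mu$.
\begin{itemize}
\item[$(i)$] If adjacent vertices have at most $\lambda$ common neighbors, and distinct nonadjacent vertices have at most $\mu$, then $n\ge n_0+c'k^{1/5}$.
\item[$(ii)$] If adjacent vertices have at least $\lambda$ common neighbors, and distinct nonadjacent vertices have at least $\mu$, then $n\le n_0-c'k^{1/5}$.
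\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{defe}, $e=\mu(n_0-n)$. The deviation equals $-e$ in case $(i)$ and $e$ in case $(ii)$. Theorem \ref{main} gives $k\le c\max\{1,|e|\}^5$, so $|e|\ge(k/c)^{1/5}$ whenever $k>c$.
\end{proof}

The parity assumption cannot simply be dropped from our argument. For example, a strongly regular graph with $(\lambda,\mu)=(0,2)$ has $\Phi(x)=2+8x$, so \eqref{key} contains no negative powers of $N$.

\subsection{Graphs of diameter two}
We now take $(\lambda,\mu)=(0,1)$.

\begin{theorem}\label{diam}
Let $G$ be a $k$-regular graph with diameter two and defect $\delta$.
\begin{itemize}
\item[$(i)$] If $\delta\ge1$ and $G$ is $(q,9)$-divisible with $q$ odd, then $k<q^2(9\delta)^5$.
\item[$(ii)$] If $k>57$ and $G$ is walk-regular, in particular if it is vertex-transitive, then
\[
n<k^2+1-\tfrac19k^{1/5}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
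$(i)$ By Lemma \ref{moore} and Theorem \ref{main}, we have $4k-3\le4\delta+214q^2(4\delta)^5$. Thus $k\le54786\,q^2\delta^5$, and $9^5=59049$.

$(ii)$ By Theorem \ref{known}$(i)$ we have $\delta\ge1$, so $(i)$ applies with $q=1$.
\end{proof}

Together with the construction in \cite{ss}, this shows that the least defect of a Cayley graph of diameter two is at least of order $k^{1/5}$ for all large $k$, and at most of order $k^{3/2}$ for infinitely many $k$.

\subsection{Graphs of girth five}
For girth five, the absence of quadrangles gives a better estimate of the numbers $\tau_j$, and hence a better exponent. We use a weighted form of the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst}.

\begin{lemma}\label{sizegirth}
Let $G$ have girth five and excess $\delta\ge1$. Take $(\lambda,\mu)=(0,1)$ and put $\eta=\delta^{-1/2}$. Then, for all $j\ge1$,
\begin{itemize}
\item[$(i)$] $|\tau_j|\le5\eta\,\delta^j$,
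\item[$(ii)$] $|h_j|\le1224\,\eta\,(4\delta)^j$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By Lemma \ref{moore}, $\mB=-\mC$ is a symmetric $(0,1)$-matrix with row sums $\delta$, and $\tr\mB=\tr(\mA\mB)=0$. So $\tau_1=0$. For $i\ge1$, the matrix $\mB^i$ has row sums $\delta^i$ and entries at most $\delta^{i-1}$.

Let $j\ge2$ and fix a vertex $u$. Let $U=\{v:\mB_{uv}=1\}$, and let $g$ be column $u$ of $\delta^{2-j}\mB^{j-1}$. Then $|U|=\delta$, and the entries of $g$ lie in $[0,1]$ and add up to $\delta$. Put $X=\sum_{v\in U}(\mA g)_v$. Two distinct vertices have at most one common neighbor, so the Cauchy--Schwarz inequality gives
\[
X^2\le\delta\sum_{v\in U}(\mA g)_v^2\le\delta\Bigl(\sum_{v\in U}\sum_{z\sim v}g_z^2+\sum_{z\ne z'}g_zg_{z'}\Bigr)\le\delta(X+\delta^2).
\]
Hence $X\le\delta+\delta^{3/2}$, and
\[
(\mB\mA\mB^{j-1})_{uu}=\delta^{j-2}X\le2\eta\,\delta^j.
\]
Averaging over $u$, we get $|\tau_j|=\frac1n\tr\mB^j+\frac2n\tr(\mA\mB^j)\le\delta^{j-1}+4\eta\,\delta^j\le5\eta\,\delta^j$.

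$(ii)$ Here $Q(x)=1+6x+(25+16\delta)x^2$. With $y=\delta x$, we have
\begin{gather*}
F-1\ll5\eta(1-4y)^{-1/2},\qquad Q-1\ll\eta(6y+41y^2),\\
8x(1+5x)E\ll\eta(8y+40y^2)(1-4y)^{-1/2}.
\end{gather*}
Since $\Phi-1=(Q-1)+Q(F-1)-8x(1+5x)E$ and $\eta\le1$, it follows that
\[
\Phi-1\ll\eta P(y)(1-4y)^{-1/2},\qquad\text{where }P(y)=5+44y+286y^2.
\]
Therefore
\[
\Phi^2-1=2(\Phi-1)+(\Phi-1)^2\ll\eta\,\frac{2P(y)+P(y)^2}{1-4y}.
\]
As $P(1/4)<34$ and $2\cdot34+34^2=1224$, the claim follows from \eqref{majorant}.
\end{proof}

\begin{theorem}\label{girth}
Let $G$ be a $k$-regular graph with girth five and excess $\delta$.
\begin{itemize}
\item[$(i)$] If $\delta\ge1$ and $G$ is $(q,9)$-divisible with $q$ odd, then $k<q^2(17\delta)^{9/2}$.
\item[$(ii)$] If $k>57$ and $G$ is walk-regular, in particular if it is vertex-transitive, then
\[
n>k^2+1+\tfrac1{17}k^{2/9}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
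$(i)$ By Lemmas \ref{moore} and \ref{sizegirth}$(ii)$, Proposition \ref{runge} applies with $K=1224\,\delta^{-1/2}$. It gives $4k-3\le4\delta+1224\cdot4^5q^2\delta^{9/2}$. Thus $k\le313346\,q^2\delta^{9/2}$, and $17^{9/2}>344000$.

$(ii)$ Again $\delta\ge1$ by Theorem \ref{known}$(i)$, and we take $q=1$.
\end{proof}

\subsection{Graphs with a semiregular group}
Many of the largest known graphs of given valency and diameter are voltage lifts of small graphs; see Loz and \v{S}ir\'a\v{n} \cite{ls}. A lift of a graph on $q$ vertices has a semiregular group with $q$ orbits, but it need not be walk-regular. For fixed $q$, such graphs also miss the Moore bound by a power of the valency.

\begin{corollary}\label{lifts}
Let $q$ and $\delta$ be positive integers, and let $G$ be a $k$-regular graph with a semiregular group of automorphisms having $q$ orbits. If $G$ has diameter two and defect at most $\delta$, or girth five and excess at most $\delta$, then
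\[
k\le54\,q^2(4\delta)^{8q^2}.
\]
In particular, there are only finitely many such graphs.
\end{corollary}

\begin{proof}
The graph is $(q,t)$-divisible for all $t$. By Lemma \ref{moore}, Theorem \ref{main}, and $L(q)+1\le8q^2$, we have $4k-3\le4\delta+214q^2(4\delta)^{8q^2}$. This implies the bound on $k$, and $n\le k^2+1+\delta$.
\end{proof}

For diameter two, regularity is no restriction here. A graph of diameter two and maximum degree $k$ with a vertex of smaller degree has at most $1+(k-1)k$ vertices, so its defect is at least $k$.

It remains open whether there are infinitely many graphs of diameter two with bounded defect, or of girth five with bounded excess, when no further condition is imposed. Proposition \ref{signature} still applies to such graphs, but the numbers $\tau_j$ may have denominators as large as $n$, which is too large for Proposition \ref{runge}. What Theorem \ref{main} does show is that, in any such infinite family, the averages $\frac1n\tr\mA^\ell$ cannot have a bounded common denominator.

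\end{document}
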